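\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\init}{\textsc{init}}
\newcommand{\echo}{\textsc{echo}}
\newcommand{\ready}{\textsc{ready}}
\newcommand{\tick}{\textsc{tick}}

\begin{document}
\title{On the Stabilization Time of Randomized Byzantine\\ Clock Synchronization in Bounded-Delay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study how quickly a network can recover a common clock from an arbitrary state while some of its nodes remain Byzantine. We work in the bounded-delay model with $n$ nodes, $f<n/3$ faults, private channels, drifting hardware clocks and no external beat. We first show that, in every time window of constant length, there is a constant probability that a single correct node obtains the right to reset clocks while no other node holds that right. We then use such events to synchronize logical clocks in \emph{expected constant time}. The resulting scheme tolerates any bounded drift, has polynomial communication, and never loses synchronization once it has stabilized. In particular, self-stabilizing Byzantine pulse synchronization is solvable in expected constant time with optimal resilience. This answers a question posed by Ben-Or, Dolev and Hoch in 2008. The best previous bound, due to Lenzen and Rybicki, was $O(\log f)$.
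\end{abstract}

\section{Introduction}
A shared clock allows the nodes of a distributed system to work in rounds, and most fault-tolerant protocols take one for granted. The clock itself must then survive two kinds of failure. Transient faults may leave every node and every channel in an arbitrary state, and up to $f$ Byzantine nodes may misbehave forever. The task of producing regular, nearly simultaneous ticks under both kinds of failure is known as \emph{self-stabilizing Byzantine pulse synchronization}. It is posed in the \emph{bounded-delay model}, where the only timing guarantees are bounds on message delay and clock drift.

If the system starts in a clean state, then classical schemes solve the problem for $f<n/3$ \cite{ST87,WL88}, and this resilience is optimal \cite{DHS86}. Dolev and Welch \cite{DW04} showed that recovery from arbitrary states is also possible, in exponential expected time. Later schemes reduced the stabilization time to polynomial \cite{DDP03} and then to $O(f)$ \cite{DH07,LR19}. Very recently, Rybicki \cite{Ryb26} proved that deterministic finite-state schemes need $\Omega(f)$ time, so any further speed-up calls for randomization.

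\subsection{Randomization in Bounded-Delay Networks}
With private channels, randomized consensus takes an expected constant number of synchronous rounds \cite{FM97}. Ben-Or, Dolev and Hoch \cite{BDH08} obtained the same bound for self-stabilizing clocks, assuming that all nodes receive a common external beat. They asked whether expected constant time is also achievable in the bounded-delay model.

The difficulty is a circular one. Shared coins are generated by protocols that run in rounds, and rounds are what the nodes are trying to establish. Any single node can give the others a starting signal \cite{DD06,DL13}, but faulty nodes can do so too, and their signals disrupt the attempts of correct nodes. Dolev, F\"ugger, Schmid and Lenzen \cite{DFSL14} separate the attempts by allowing each node roughly one in every $\Theta(n)$ time units, which leads to linear time. Lenzen and Rybicki \cite{LR19} recurse on halves of the network and obtain $O(\log f)$ time with private channels and polynomial communication. Their logarithm is the depth of the recursion, and they leave the constant-time question open. Yu \emph{et al.}\ \cite{YZYL22} reach expected constant time only under the assumption that common, though irregular, pulses are supplied. To our knowledge, $O(\log f)$ has remained the best bound without such an assumption.

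\subsection{Main Results and Contributions}
\subsubsection{Isolated winners}
We let every node start an attempt once per constant time, and make each attempt pass a lottery with winning probability $\Theta(1/n)$. The lottery runs in rounds set by the starting node itself. A faulty starter cannot raise its chance of winning, and faulty participants cannot lower the chance of a correct starter. Although $\Theta(n)$ lotteries overlap at any moment, we show that with constant probability a given window has exactly one winner, and that this winner is correct (Theorem~\ref{thm:iso}).

\subsubsection{Clock and pulse synchronization}
We show that one isolated correct winner suffices to synchronize the network, and that no winner can disturb a network which is already synchronized. This gives logical clocks of arbitrarily large modulus that stabilize in expected constant time (Theorem~\ref{thm:clock}), and hence a positive answer to the question of \cite{BDH08} (Theorem~\ref{thm:pulse}).

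Several ingredients come from earlier work. The lottery applies the moderator technique of Katz and Koo \cite{KK09} to the coin of Ben-Or, Goldwasser and Wigderson \cite{BGW88}. Our starting rule is a variant of those in \cite{DD06,DL13}, with echoes as in \cite{ST87,Bra87}. The reset step is an approximate form of the phase king \cite{BGP89}, and correction by switching rates is familiar from gradient clock synchronization \cite{LLW10}. Random resynchronization points appear in \cite{DFSL14}. Rare, isolated lottery wins are used in blockchain protocols \cite{GKL15,CM19}, where they rest on cryptographic assumptions. Our contribution is to obtain such wins unconditionally, from an arbitrary state and without common rounds, and to turn them into permanent synchronization.

\subsection{Notation}
Clock values lie on the circle $\mathbb{R}/\Lambda\mathbb{Z}$. For a point $x$ of the circle, $[x]$ is its representative in $(-\Lambda/2,\Lambda/2]$, and $|x|$ is its distance from $0$. To \emph{announce} a message is to send it to all nodes, the sender included. The notations $O_\vartheta(\cdot)$ and $\Theta_\vartheta(\cdot)$ hide constants that depend only on an upper bound for the drift parameter $\vartheta$.

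\section{System Model and Preliminaries}
Consider $n$ nodes connected pairwise by private, authenticated channels. A fixed unknown set of at most $f<n/3$ nodes is Byzantine, and $G$ denotes the set of the other, \emph{correct}, nodes. Any two sets of $n-f$ nodes share a correct node, and any set of $n-f$ nodes contains at least $f+1$ correct ones.

Messages between correct nodes have delays in $[d-u,d]$, where $0<u\le d$, and may be reordered. The hardware clock of each correct node runs at a varying rate in $[1,\vartheta]$, where $\vartheta\ge1$. Thus a timer of length $x$ lasts between $x/\vartheta$ and $x$ in real time. Computation is instantaneous, events are processed one at a time, and bounded intervals contain finitely many events.

At time $0$ every variable and timer has an arbitrary value in its range, and the channels contain arbitrary messages, which arrive by time $d$. A computationally unbounded adversary chooses the faulty set and this initial state. It then adaptively controls the delays, the clock rates and the faulty nodes. It observes the timing of all events and all clock values. It does not observe the random bits that correct nodes draw after time $0$, or the contents of messages between correct nodes. The case $u=d$ covers the setting of the $O(\log f)$ scheme in \cite{LR19}.

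\subsection{Clocks, Pulses and Stabilization}
Each node $v$ keeps a logical clock $L_v\in\mathbb{R}/\Lambda\mathbb{Z}$. The \emph{spread} is the length of the shortest arc containing all correct clocks. The clocks are \emph{$(\sigma,\rho)$-synchronized from time $T$} if, from $T$ on, the spread is at most $\sigma$ and each correct clock advances continuously at a rate in $[1,1+\rho]$.

Pulses are \emph{synchronized from time $T$}, with skew $\sigma$ and period in $[\Phi^-,\Phi^+]$ where $\Phi^->\sigma$, if there are times $p_1\in[T,T+\Phi^+]$ and $p_{k+1}\in[p_k+\Phi^-,p_k+\Phi^+]$ with the following property. Each correct node pulses exactly once in each interval $[p_k,p_k+\sigma]$, and at no other time from $T$ on.

\subsection{Moderated Lotteries}
Here we consider synchronous protocols against a \emph{rushing} adversary, which sees the messages addressed to it in a round before choosing its own. We use two known facts, both for $f<n/3$.
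\begin{enumerate}[label=F.\arabic*]
\item\label{f:coin} (\cite{BGW88}; see \cite{AL17} for a full proof.) For any finite field with more than $n$ elements, the sum of the nodes' inputs can be computed with perfect security and guaranteed output, using private channels and a broadcast channel. The number of rounds is an absolute constant and the communication is polynomial. If the correct nodes use independent uniform inputs, then they all output the same, exactly uniform, field element.
\item\label{f:grade} (Gradecast \cite{FM97}.) There is a deterministic three-round point-to-point protocol in which a sender distributes a value and each node outputs a value and a grade in $\{0,1,2\}$. If the sender is correct, all correct nodes output its value with grade $2$. If some correct node outputs a value with grade $2$, all correct nodes output that value.
\end{enumerate}

\begin{lemma}\label{lem:lottery}
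There is an absolute constant $R$ such that the following holds for every power of two $M>n$ and every node $w$, called the moderator. There is an $R$-round point-to-point protocol, with messages of fixed length $\mathrm{poly}(n,\log M)$, in which each node outputs a bit and, for every adversary,
\begin{enumerate}[(a)]
\item the probability that some correct node outputs $1$ is at most $1/M$;
\item if $w$ is correct, then the probability that all correct nodes output $1$ equals $1/M$.
\end{enumerate}
\end{lemma}
We call this protocol the \emph{lottery}. The proof is given in Appendix~\ref{app:lottery}.

\subsection{The Synchronization Scheme}\label{sec:scheme}
The scheme has one free parameter $\gamma\in(0,\vartheta]$, which sets the strength of rate corrections. Define
\begin{equation}
\lambda=\vartheta+\gamma,\qquad \rho=\vartheta\lambda^2-1,\qquad \delta=\frac u2+4\rho d,\qquad \beta=1+\frac{\vartheta-1+u/d}{\gamma}.
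\end{equation}
The timers are built from
\begin{gather}
a=4\vartheta d,\qquad \mu=\vartheta(a+2d),\qquad s=a+d+\mu,\qquad b_0=0,\qquad b_{j+1}=\vartheta(b_j+s+3d),\\
E=s+b_{2R+3},\qquad C=2\vartheta E,\qquad P=\vartheta(C+2d).
\end{gather}
All of these are $\Theta_\vartheta(d)$, and $E>s\ge 2a+3d$. Finally, let
\begin{gather}
\eta=\delta+2\rho E,\qquad D=8d+54\eta/\gamma,\qquad W=2E+2P+D+5d,\\
K=\lfloor W/E\rfloor+1,\qquad N=n(K+1).
\end{gather}
We take $M$ to be the power of two in $[2N,4N)$, and allow any modulus $\Lambda\ge120\eta$. Transmitted clock values are rounded with error at most $\rho d$.

\paragraph{Session rules.} Every node $v$ runs a separate copy of the following rules for each \emph{initiator} $w$. Messages carry the label $w$, and durations are measured on the hardware clock of $v$.
\begin{enumerate}[label=S.\arabic*]
\item The initiator $w$ announces \init{} once every $P$.
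\item On receiving \init{} from $w$, if its \emph{cooldown} timer has expired, $v$ announces \echo{} and restarts that timer with length $C$.
\item Node $v$ remembers each \echo{} for $3\vartheta d$ and each \ready{} for $\mu$. Whenever it remembers \echo{} from $n-f$ nodes and its \emph{rest} timer has expired, it announces \ready{} and restarts that timer with length $E$.
\item Whenever $v$ remembers \ready{} from $f+1$ nodes and has no session of $w$ in progress, it starts a \emph{session}. \emph{Step $j$} takes place $b_j$ after the start, and the session ends at step $2R+3$. The session is \emph{certified} if, at some moment before step $1$, $v$ remembers \ready{} from $n-f$ nodes.
\item In every session, certified or not, $v$ runs the lottery with moderator $w$, using fresh random bits drawn at step $1$. It sends its round-$r$ messages at step $2r-1$. It closes round $r$ at step $2r$, using the first round-$r$ message received from each node during the session, or a default if there is none.
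\end{enumerate}

\paragraph{Clock rules.} For each node $y$, node $v$ stores an offset $o_{vy}$ and a flag $g_{vy}$. We say that $y$ \emph{looks close} to $v$ if $|o_{vy}|\le5\delta$. Node $v$ is \emph{firm} if at least $n-f$ nodes $y$ look close and have $g_{vy}=1$.
\begin{enumerate}[label=C.\arabic*]
\item Once every $d$, node $v$ announces a \emph{heartbeat} $(L_v,g)$, where $g=1$ if at least $n-f$ nodes look close, and $g=0$ otherwise. On receiving $(x,g)$ from $y$, it sets $o_{vy}=[x+d-u/2-L_v]$ and $g_{vy}=g$.
\item\label{c:rate} Let $\mathrm{up}_v\in\{0,1\}$ indicate that at least $f+1$ offsets exceed $\delta$, and let $\mathrm{down}_v\in\{0,1\}$ indicate that at least $f+1$ offsets are below $-\delta$. The clock $L_v$ advances at $\lambda^{1+\mathrm{up}_v-\mathrm{down}_v}$ times the hardware rate.
\item\label{c:permit} At step $2R+1$ of a certified session of $w$, if its lottery output is $1$ and it is not firm, $v$ opens a \emph{permit} for $w$. The permit closes when the session ends.
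\item\label{c:command} At step $2R+2$ of each of its own sessions, $w$ announces the \emph{command} $L_w+z$. Here $Y$ is the set of nodes from which $w$ has received a heartbeat with flag $1$ since step $0$, and $z$ is any point such that $|o_{wy}-z|\le7\eta$ for at least $f+1$ nodes $y\in Y$. If there is no such point, $z=0$.
\item On receiving a command $x$ from $w$ while its permit for $w$ is open, $v$ sets $L_v=x+d-u/2$. We call this a \emph{jump}.
\end{enumerate}
Between jumps, every correct clock has rate in $[1,1+\rho]$. The difference of two correct clocks therefore changes at rate at most $\rho$.

\section{Main Results and Insights}
This section states the results and comments on them. All bounds hold for every initial state and every adversary.

\subsection{Isolated Winners}
Put $t_1=3P$. Lemma~\ref{lem:bursts} below shows that, from $t_1$ on, the sessions of each initiator occur in well-separated groups, which we call \emph{bursts}. The sessions of a burst beginning at time $c$ lie in $[c,c+E]$. We say that such a burst is an \emph{isolated winner} if
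\begin{itemize}
\item its initiator is correct, and every correct node has a certified session in it with lottery output $1$; and
\item no correct node has a permit from any other session open during $[c-4d,\,c+E+D]$.
\end{itemize}

\begin{theorem}\label{thm:iso}
Let $t\ge t_1$, and condition on the entire execution up to time $t$. With probability at least $q=\frac{1}{12(K+1)}$, there is an isolated winner with $[c-4d,\,c+E+D]\subseteq[t,t+W]$.
\end{theorem}
Neither $W$ nor $q$ depends on $n$ or $f$.

\begin{remark}
The two parts of Lemma~\ref{lem:lottery} must give probabilities of the same order. An oblivious common coin, such as the one in \cite{FM97}, may fail with constant probability. If a faulty initiator could win on every failure, a window would contain $\Theta(f)$ faulty winners. With a moderator, a faulty initiator can make its own lottery fail, but a failure never counts as a win. \hfill$\lozenge$
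\end{remark}

\subsection{Clock Synchronization}
\begin{theorem}\label{thm:clock}
Let $f<n/3$ and $\Lambda\ge120\eta$, where $\eta=O_\vartheta(u+\rho d)$. Under the scheme of Section~\ref{sec:scheme}, the clocks are $(2u+16\rho d,\ \rho)$-synchronized from a time $T$ that satisfies
\begin{equation}
\Pr\big[T>k\kappa\beta^2d\big]\le2^{-k}\quad\text{for all integers }k\ge0,\qquad \mathbb{E}[T]\le2\kappa\beta^2d,
\end{equation}
where $\kappa=O_\vartheta(1)$. In each interval of length $d$, a correct node sends $O_\vartheta\big(\mathrm{poly}(n,\log\beta)+\log(\Lambda/(\rho d))\big)$ bits per channel.
\end{theorem}

\begin{remark}
Randomness affects only the time of stabilization. Faulty initiators go on winning lotteries forever, but after $T$ every correct node is firm and ignores them, whatever the coin tosses. The bound on $T$ is also independent of the modulus $\Lambda$. \hfill$\lozenge$
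\end{remark}

\begin{example}
The choice $\gamma=\vartheta-1+u/d$ gives $\beta=2$, expected time $O_\vartheta(d)$ and skew $O_\vartheta(u+(\vartheta-1)d)$. This is the order of skew of the non-stabilizing scheme in \cite{WL88}, and a skew of $(1-1/n)u$ is unavoidable even without faults or drift \cite{LL84}. \hfill$\lozenge$
\end{example}

\subsection{Pulse Synchronization}
\begin{theorem}\label{thm:pulse}
For $f<n/3$ and any $\vartheta\ge1$, pulses can be synchronized from a time $T'$ with $\mathbb{E}[T']=O_\vartheta(d)$, using polynomial communication, with either of the following guarantees:
\begin{enumerate}[(a)]
\item skew $O_\vartheta(u+(\vartheta-1)d)$ and period in $[\Lambda/(1+\rho),\Lambda]$, where $\rho=O_\vartheta(\vartheta-1+u/d)$ and $\Lambda$ is any sufficiently large multiple of $u+(\vartheta-1)d$;
\item skew $2d$ and period $\Theta_\vartheta(d)$.
\end{enumerate}
\end{theorem}

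\begin{remark}
Part (b) has the resilience, the skew and the channel assumption of the $O(\log f)$ scheme in \cite{LR19}, and it replaces $O(\log f)$ by a constant. It also holds for any bounded drift, whereas \cite{LR19} needs $\vartheta$ close to $1$. We do not improve on the low-communication schemes of \cite{DFSL14,LR19}, and we have made no attempt to keep the constants small. \hfill$\lozenge$
\end{remark}

\section{Proof of Isolation}
We prove Theorem~\ref{thm:iso} with the help of two lemmas. The first concerns timing, and the second concerns lotteries that overlap.

\subsection{Useful Lemmas}
\begin{lemma}\label{lem:bursts}
Fix an initiator $w$, correct or faulty. The \ready{} messages announced for $w$ by correct nodes from time $2a$ on can be partitioned into \emph{bursts} as follows, where $c$ denotes the time of the first message of a burst.
\begin{enumerate}[(a)]
\item The burst lies in $[c,c+a]$, and the next burst begins no earlier than $c+E+2d$.
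\item Every session of $w$ in progress at a correct node at a time $t\ge t_1$ starts in $[c,c+s]$ for some burst, and ends by $c+E$. If $c\ge t_1$, then at time $c$ no earlier session of $w$ is in progress at a correct node, and none of its messages is in transit. Each correct node starts at most one session in the burst, and every step $j$ of these sessions precedes every step $j+1$ by at least $3d$.
\item If $c\ge t_1$ and some correct node certifies its session, then the burst is \emph{complete}, meaning that every correct node starts a session in it.
\item If $w$ is correct, then every burst with $c\ge t_1$ is complete and certified by all correct nodes. Moreover, a burst begins in $[t,t+2P]$ for every $t\ge t_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that a correct node announces \ready{} at $t\ge2a$. The $n-f$ echoes it remembers arrived in $[t-3\vartheta d,t]$, so those from correct nodes were sent in $[t-a,t]$. For two such announcements at $t\le t'$, the two sets of echoing nodes share a correct node. If that node's two echoes are the same message, then $t'-t\le a$. Otherwise they are at least $C/\vartheta=2E$ apart, and $t'-t\ge2E-a\ge E+2d$. Since $E+2d>2a$, being within distance $a$ is an equivalence relation on these times. Its classes are the bursts.

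(b) By time $2a+s$, correct nodes have forgotten every \ready{} that was present initially or was announced before $2a$. Sessions started by then end, and their messages arrive, by $2a+E+d<t_1$. Any later session needs a remembered \ready{} from a correct node. This message belongs to a burst, so the session starts in $[c,c+a+d+\mu]=[c,c+s]$. Its step $j$ then falls in
\[
[\,c+b_j/\vartheta,\ c+s+b_j\,].
\]
As $b_{j+1}/\vartheta=b_j+s+3d$, consecutive steps are separated as claimed. The session ends after $c+s$ and by $c+E$, so a node starts at most one session per burst. By (a), all messages of these sessions arrive before the next burst.

(c) A certifying node remembers \ready{} from at least $f+1$ correct nodes. These messages belong to the current burst, as earlier ones have been forgotten. They reach all correct nodes in $[c,c+a+d]$ and are kept for at least $a+2d$. Hence every correct node remembers all of them at time $c+a+d$, and has started a session by then.

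(d) Let $w$ announce \init{} at a time $x\ge2P$. Its previous announcement was at a time $x'\in[x-P,\,x-C-2d]$. No correct node receives \init{} or announces \echo{} in $(x'+d,x)$, and so none announces \ready{} in $(x'+d+a,x)$. All cooldown and rest timers have therefore expired at time $x$. Every correct node announces \echo{} in $[x,x+d]$, and hence \ready{} in $[x,x+2d]$. These messages lie in one burst, which begins in $[x,x+2d]$. At time $c+a+d$, which is before step $1$, every correct node remembers all of them, so it has started and certified a session. Conversely, a burst with $c\ge3P$ needs a correct echo in $[c-a,c]$, and thus an \init{} at some $x\in[c-a-d,c]$. Here $x\ge2P$, and by (a) the burst is the one just described. The last claim follows because $w$ announces \init{} in every interval of length $P$.
\end{proof}

For the second lemma, a \emph{game} is a bounded interaction between a prover and a verifier. The verifier holds a uniformly random string of fixed length. It answers each query, taken from a finite set, with a function of this string and the queries so far. Its last answer states whether the prover has won.

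\begin{lemma}\label{lem:product}
Consider two games with independent random strings, neither of which can be won with probability more than $p$. A prover that plays both, interleaving its queries adaptively, wins both with probability at most $p^2$.
\end{lemma}
This is the standard repetition property of interactive proofs (see, e.g., \cite{Gol99}). Appendix~\ref{app:product} gives a proof for interleaved play.

\subsection{Proof of Theorem \ref{thm:iso}}
Let $p=1/M$ and $t'=t+E+5d$. Consider the bursts that begin in $[t,t+W]$. By Lemma~\ref{lem:bursts}(a), each initiator $w$ has at most $K$ of them. Give the label $(w,0)$ to the first one that begins at or after $t'$, and label the others $(w,1),(w,2),\ldots$ in order. There are at most $N$ labels, and the label of a burst is known when it begins. We may thus regard the lottery bits of the correct nodes as independent strings assigned to the labels in advance. These strings are independent of the execution up to time $t$.

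\emph{A complete burst is a game.} Define a verifier that holds the lottery bits of all correct nodes and runs their part of the lottery. In turn $r$, it reveals their round-$r$ messages to the faulty nodes, and then receives the round-$r$ messages of the faulty nodes. At the end it reveals all outputs, and the prover wins if one of them is $1$. A prover is exactly a rushing adversary, so Lemma~\ref{lem:lottery} applies.

A prover can reproduce the real execution with this verifier in place of the lottery of one labelled burst. It simulates the adversary, the clocks and all other sessions itself. By time $c+s$, before any lottery bit is used, it knows whether the burst is complete. If it is not, the prover simulates that lottery as well and does not play. If it is, then by Lemma~\ref{lem:bursts}(b) every round-$r$ message between correct nodes is received in time. Furthermore, all correct nodes close round $r$ before any of them sends in round $r+1$ or acts on its output. The prover therefore fetches the round-$r$ messages at the first step $2r-1$, submits those of the faulty nodes after the last step $2r$, and fetches the outputs at the first step $2R+1$. Nothing else in the execution depends on the hidden lottery data, since lottery messages have fixed lengths and are sent at fixed steps. The same simulation works with two verifiers in place of two labelled bursts.

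\emph{Counting winners.} For a label $j$, let $B_j$ be the event that burst $j$ exists, is complete, and has lottery output $1$ at some correct node. Lemmas~\ref{lem:lottery}(a) and~\ref{lem:product} give
\[
\Pr[B_i\cap B_j]\le p^2\qquad\text{for } i\ne j.
\]
For $w\in G$, Lemma~\ref{lem:bursts}(d) shows that burst $(w,0)$ always exists, begins by $t'+2P$, and is certified by all correct nodes. Let $A_w\subseteq B_{(w,0)}$ be the event that all its correct outputs are $1$. Then $\Pr[A_w]=p$ by Lemma~\ref{lem:lottery}(b). The events $A_w^*=A_w\setminus\bigcup_{j\ne(w,0)}B_j$ are disjoint, so
\begin{equation}
\Pr\Big[\bigcup_{w\in G}A_w^*\Big]\ \ge\ |G|\,(p-Np^2)\ \ge\ \frac{2n}{3}\cdot\frac1{4N}\cdot\frac12\ =\ q.
\end{equation}

Suppose that $A_w^*$ occurs, and let $c\in[t',t'+2P]$ be the beginning of burst $(w,0)$. Then $[c-4d,\,c+E+D]\subseteq(t+E,\,t+W]$. Sessions of bursts that began before $t$ have ended by $t+E$. Incomplete labelled bursts open no permits, by Lemma~\ref{lem:bursts}(c). The other complete labelled bursts open none because their outputs are $0$. Hence burst $(w,0)$ is an isolated winner. \qed

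\section{Proof of Clock Synchronization}
We divide the proof of Theorem~\ref{thm:clock} into three deterministic steps, and then combine them with Theorem~\ref{thm:iso}.
\begin{itemize}
\item \emph{Step 1}: In the absence of jumps, a moderate spread shrinks to $4\delta$.
\item \emph{Step 2}: A spread of $4\delta$ makes all correct nodes firm, which prevents further jumps.
\item \emph{Step 3}: An isolated winner creates a moderate spread and leaves enough time for Steps 1 and 2.
\end{itemize}

\subsection{Accuracy of the Offsets}
\begin{lemma}\label{lem:offset}
Let $t\ge4d$ and $v,y\in G$. The last heartbeat that $v$ has received from $y$ by time $t$ was sent in $[t-3d,t]$. If neither node jumps in this interval, then $|o_{vy}(t)-(L_y(t)-L_v(t))|\le\delta$.
\end{lemma}
\begin{proof}
Node $y$ sends a heartbeat in $[t-2d,t-d]$. Hence the last one received arrives at some $r\in[t-2d,t]$, and it was sent no earlier than $r-d$. While it travels, $L_y$ advances by an amount in $[d-u,\,d+\rho d]$. Including rounding, the offset has error at most $u/2+2\rho d$ at time $r$. By time $t$, the true difference changes by at most $2\rho d$.
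\end{proof}

\subsection{The Three Steps}
\emph{Step 1}:
\begin{lemma}\label{lem:contract}
Let $t_2\ge4d$. Suppose that no correct node jumps in $[t_2-3d,t_3]$, and that the spread at $t_2$ is $S_0\le54\eta$. Then the spread at any $t\in[t_2,t_3]$ is at most $\max\{4\delta,\ S_0-\gamma(t-t_2)\}$.
\end{lemma}
\begin{proof}
Lift the correct clocks to continuous real functions $\ell_v$ such that $S=\max_v\ell_v-\min_v\ell_v$ equals $S_0$ at time $t_2$. The function $S$ is Lipschitz and bounds the spread. It suffices to show that $S'\le-\gamma$ at almost every time at which $4\delta<S<55\eta$.

At such a time, $S+\delta<\Lambda/2$. By Lemma~\ref{lem:offset}, each offset $o_{vy}$ between correct nodes is then within $\delta$ of $\ell_y-\ell_v$ as a real number. Let $v^+$ and $v^-$ attain the maximum and the minimum, so that $S'=\ell'_{v^+}-\ell'_{v^-}$ almost everywhere. Only faulty nodes can have offsets above $\delta$ at $v^+$ or below $-\delta$ at $v^-$. Thus $\mathrm{up}_{v^+}=\mathrm{down}_{v^-}=0$.

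Let $m$ be the $(f+1)$-th smallest correct value. As $|G|\ge2f+1$, at least $f+1$ correct values are at most $m$, and at least $f+1$ are at least $m$. Since $S>4\delta$, one of the following cases holds.
\begin{itemize}
\item If $\ell_{v^+}-m>2\delta$, then $\mathrm{down}_{v^+}=1$, and \ref{c:rate} gives $S'\le\vartheta-\lambda=-\gamma$.
\item If $m-\ell_{v^-}>2\delta$, then $\mathrm{up}_{v^-}=1$, and \ref{c:rate} gives $S'\le\vartheta\lambda-\lambda^2\le-\gamma$. \qedhere
\end{itemize}
\end{proof}

\emph{Step 2}: Call a time $t^*\ge t_1$ \emph{safe} if no correct node has an open permit at $t^*$, no correct node jumps in $[t^*-6d,t^*]$, and the spread at $t^*-3d$ is at most $4\delta$.
\begin{lemma}\label{lem:closure}
If $t^*$ is safe, then the clocks are $(4\delta,\rho)$-synchronized from $t^*$.
\end{lemma}
\begin{proof}
Suppose that some correct node opens a permit after $t^*$, and let $t$ be the first such time. There are no jumps from $t^*-6d$ up to this event. By Lemma~\ref{lem:contract}, the spread is at most $4\delta$ throughout $[t^*-3d,t]$. By Lemma~\ref{lem:offset}, all correct nodes look close to one another in this interval, so every heartbeat they send in it has flag $1$. The heartbeats from correct nodes that are stored at time $t$ were sent in this interval. Hence every correct node is firm at $t$, contradicting \ref{c:permit}. It follows that there are no further jumps, and Lemma~\ref{lem:contract} keeps the spread at most $4\delta$ forever.
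\end{proof}

\emph{Step 3}:
\begin{lemma}\label{lem:king}
If an isolated winner begins at $c\ge t_1$, then $t^*=c+E+D$ is safe.
\end{lemma}
\begin{proof}
Let $w$ be the initiator, and let $\tau\le c+E$ be the time of its command. By Lemma~\ref{lem:bursts}(b), this command reaches every correct node between that node's steps $2R+1$ and $2R+3$, and no other command of $w$ does. By isolation, the only jumps of correct nodes in $[c-4d,t^*]$ are those caused by this command, in $[\tau,\tau+d]$.

Let $x_v$ be the value of $L_v$ just before the command is sent. For $v,y\in G$ and every time $t$ from $c-d$ until the command is sent, Lemma~\ref{lem:offset} gives
\begin{equation}\label{eq:frozen}
|o_{vy}(t)-(x_y-x_v)|\ \le\ \delta+\rho(E+d)\ \le\ \eta .
\end{equation}
In particular, $|x_y-x_v|\le6\eta$ whenever $y$ looks close to $v$ during this period. Call a correct node \emph{flagged} if it sends a heartbeat with flag $1$ during this period. For any two flagged nodes $y$ and $y'$, the sets of $n-f$ nodes that justified their flags share a correct node. Therefore
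\begin{equation}\label{eq:flag}
|x_y-x_{y'}|\le12\eta .
\end{equation}

We claim that every correct node $v$ that is firm at its step $2R+1$ satisfies
\begin{equation}\label{eq:firm}
|x_w+z-x_v|\le26\eta .
\end{equation}
Let $t_v$ be the time of that step. There is a set $Y_v$ of $f+1$ correct nodes that look close to $v$ at $t_v$ and whose stored heartbeats have flag $1$. These heartbeats were announced in $[t_v-3d,t_v]$, so the nodes in $Y_v$ are flagged. The same announcements reach $w$ in $[t_v-3d,t_v+d]$, which lies between its steps $0$ and $2R+2$. Hence $Y_v\subseteq Y$. By \eqref{eq:frozen}, $|o_{wy}-(x_v-x_w)|\le7\eta$ for all $y\in Y_v$, so a point $z$ as in \ref{c:command} exists.

Whichever such point $w$ picks, some correct $y'\in Y$ has $|o_{wy'}-z|\le7\eta$. This node is flagged, and $|x_w+z-x_{y'}|\le8\eta$ by \eqref{eq:frozen}. For any $y\in Y_v$ we have $|x_{y'}-x_y|\le12\eta$ by \eqref{eq:flag}, and $|x_y-x_v|\le6\eta$. Adding the three bounds proves \eqref{eq:firm}.

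Now compare all clocks with $Q(t)=x_w+z+(t-\tau)$. A correct node that is firm at step $2R+1$ does not jump, and is within $26\eta$ of $Q$ at time $\tau$. Every other correct node opens a permit, since its session is certified and its output is $1$. It jumps by time $\tau+d$ to within $u/2+\rho d\le\eta$ of $Q$. As $5\rho d\le\eta$, all correct clocks are within $27\eta$ of $Q$ at time $t_2=\tau+5d$. The spread is then at most $54\eta$.

There are no jumps in $[t_2-3d,t^*]$, and $t^*-3d\ge t_2+54\eta/\gamma$. By Lemma~\ref{lem:contract}, the spread at $t^*-3d$ is at most $4\delta$. Finally, $t^*-6d>\tau+d$, and no permit is open at $t^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clock}}
Let $T$ be the first of the times $t_1+W,\ t_1+2W,\ldots$ by which a safe time has occurred. Whether a time is safe depends only on the execution up to that time. Theorem~\ref{thm:iso} and Lemma~\ref{lem:king} therefore give
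\[
\Pr[T>t_1+kW]\le(1-q)^k .
\]
By Lemma~\ref{lem:closure}, the clocks are $(4\delta,\rho)$-synchronized from $T$, where $4\delta=2u+16\rho d$.

It remains to bound the parameters. Since $\vartheta\le\lambda\le2\vartheta$,
\begin{equation}\label{eq:rho}
\rho\le\lambda^3-1\le3\lambda^2(\lambda-1)\le12\vartheta^2(\vartheta-1+\gamma)\le12\vartheta^2\beta\gamma .
\end{equation}
Together with $u\le\beta\gamma d$, this gives $\eta/\gamma=O_\vartheta(\beta d)$. Hence $W=O_\vartheta(\beta d)$ and $1/q=O_\vartheta(\beta)$. As $1/q$ is an integer and $(1-q)^{1/q}<1/2$, the tail bound holds with $\kappa\beta^2d\ge t_1+W/q$. Summing it gives the bound on $\mathbb{E}[T]$.

In an interval of length $d$, the timers allow a node only $O_\vartheta(1)$ heartbeats and commands, and $O_\vartheta(1)$ messages per channel for each initiator. Clock values take $O(\log(\Lambda/(\rho d)))$ bits, and $M=O_\vartheta(n\beta)$. The communication bound follows from Lemma~\ref{lem:lottery}. \qed

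\section{Proof of Pulse Synchronization}
We now prove Theorem~\ref{thm:pulse}. Take $\gamma=\vartheta-1+u/d$, so that $\beta=2$, and put $\sigma=4\delta$. By \eqref{eq:rho}, $\rho=O_\vartheta(\gamma)$, and both $\sigma$ and $\eta$ are $O_\vartheta(u+(\vartheta-1)d)$. From time $T$ on, lift the correct clocks to real functions within $\sigma$ of each other. Let $r_k$ be the time at which the largest lift reaches $k\Lambda$. Every lift reaches $k\Lambda$ in $[r_k,r_k+\sigma]$, and $\Lambda/(1+\rho)\le r_{k+1}-r_k\le\Lambda$.

For part (a), let $\Lambda\ge\max\{120\eta,\,3(1+\rho)\sigma\}$, and let each node pulse when its clock passes $0$. Once any wave in progress at time $T$ has finished, the pulses are synchronized with $p_k=r_k$ after renumbering. Thus $T'\le T+2\sigma$.

For part (b), we add one exchange in the manner of \cite{ST87}. Let $h=2(1+\rho)(\sigma+d)$ and $\Lambda=\max\{120\eta,4h\}=\Theta_\vartheta(d)$. The \emph{window} of node $v$ is open while $|L_v|\le h$. Outside it, $v$ ignores \tick{} messages and keeps its records of them cleared. Within each window, $v$ acts as follows.
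\begin{itemize}
\item It announces \tick{} once, as soon as $L_v$ reaches $0$ or it has received \tick{} from $f+1$ nodes.
\item It pulses once, as soon as it has received \tick{} from $n-f$ nodes.
\end{itemize}
Consider any $k$ with $r_{k-1}\ge T$. Every \tick{} that a correct node sent before its window around $k\Lambda$ arrives while all lifts are at most $(k-1)\Lambda+2h$. This is before any window around $k\Lambda$ opens. The first correct \tick{} in these windows is therefore sent at $r_k$, when all of them are open. All correct nodes send \tick{} by $r_k+\sigma$, and they all pulse by $r_k+\sigma+d$, when the windows are still open.

Let $p_k\in[r_k,r_k+\sigma+d]$ be the first of these pulses. At least $f+1$ correct nodes have sent \tick{} by $p_k$. Hence all correct nodes send it by $p_k+d$ and pulse by $p_k+2d$. The differences $p_{k+1}-p_k$ lie in $[7(\sigma+d),\ \Lambda+\sigma+d]$, and we may take $T'\le T+3\Lambda$. \qed

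\section{Conclusion and Future Directions}
In this work, we showed that self-stabilizing Byzantine clock and pulse synchronization take expected constant time in the bounded-delay model with private channels and optimal resilience. The expected stabilization time is thus of the same order as with an external beat \cite{BDH08}, while deterministic finite-state schemes need linear time \cite{Ryb26}.

Several questions remain. Our analysis fixes the faulty set in advance, and it would be of interest to handle an adversary that corrupts a winner after seeing it win. The lottery also has a high polynomial cost, so one may ask whether constant time is compatible with polylogarithmic communication per channel. Finally, our tail bound gives stabilization in $O(d\log n)$ time with high probability, and we do not know whether this is optimal.

\appendix
\section{Proof of Lemma \ref{lem:lottery}}\label{app:lottery}
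Let $\Pi$ be the protocol of \ref{f:coin} over the field with $M$ elements, with uniformly random inputs. Following \cite{KK09}, we replace each round of $\Pi$ by a phase of six point-to-point rounds.
\begin{enumerate}
\item The private messages of $\Pi$ are sent in the first round of the phase.
\item In rounds 1--3, each node gradecasts the message that it would broadcast in $\Pi$.
\item In rounds 4--6, the moderator gradecasts the vector of the $n$ values that it obtained. Each node treats the vector that it outputs as the contents of the broadcast channel.
\end{enumerate}
Missing or malformed values are replaced by defaults. Every node begins by \emph{trusting} the moderator. It stops for good if its grade for the vector is below $2$, or if it obtained a value from some node with grade $2$ and the corresponding entry of the vector is different. A node outputs $1$ if it trusts the moderator at the end and its output in $\Pi$ is $0$. Messages are padded to a fixed length.

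Two observations follow from \ref{f:grade}. First, if some correct node still trusts the moderator after a phase, then all correct nodes hold the same vector, and its entries for correct senders are their true messages. Second, a correct moderator never loses the trust of a correct node. Indeed, its vector receives grade $2$ everywhere, and it obtained every value that a correct node obtained with grade $2$.

Given an adversary $\mathcal{A}$ against the lottery, we construct an adversary $\mathcal{A}'$ against $\Pi$. In each round, $\mathcal{A}'$ first learns the broadcasts of the correct nodes and their private messages to faulty nodes. The gradecasts are deterministic and depend on no other data of the correct nodes. So $\mathcal{A}'$ can simulate the whole phase with $\mathcal{A}$, including which correct nodes keep their trust. If at least one does, $\mathcal{A}'$ sends the private messages chosen by $\mathcal{A}$ and broadcasts the faulty nodes' entries of the common vector. Otherwise it sends defaults from then on.

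Run the two executions with the same random bits. By the first observation, the correct nodes have the same $\Pi$-states in both for as long as some correct node trusts the moderator. Thus a correct node can output $1$ only if $\Pi$ outputs $0$ against $\mathcal{A}'$, which has probability $1/M$. This proves (a). If the moderator is correct, then by the second observation all correct nodes output $1$ exactly on that event. This proves (b). \qed

\section{Proof of Lemma \ref{lem:product}}\label{app:product}
For a partial transcript $h$ of game $i$, let $V_i(h)$ be the largest probability with which a prover can win from $h$, when the verifier's string is uniform among those consistent with $h$. Initially $V_i\le p$.

Fix the randomness of the joint prover. Each of its queries is then a function of the earlier answers. Conditioned on the transcripts $(h_1,h_2)$ so far, the two strings are therefore independent, each uniform among those consistent with its own transcript. A query in game $1$ leaves $V_2$ unchanged and, by the definition of $V_1$, does not increase $V_1$ in conditional expectation. The same holds with the games exchanged. Hence $V_1(h_1)V_2(h_2)$ is a non-negative supermartingale over a bounded number of steps. It starts at a value of at most $p^2$, and it equals $1$ if both games are won. \qed

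\end{document}
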